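\documentclass[aps,onecolumn]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{parskip}
\DeclareMathOperator{\tr}{tr}
\newcommand{\fl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{It\^o-distribution from a uniform mean free path: an exact Gibbs realization and its sharp limits in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when a Hamiltonian particle in a collisional heat bath performs an It\^o-process with coordinate dependent diffusivity $D(x)$. Nothing is added to the potential. In one dimension a uniform mean free path $\lambda$ is necessary and sufficient, whatever the convex kinetic energy. The It\^o-distribution, with the average of the locally measured inverse diffusivity as its prefactor, then holds at finite mass and finite resolution. In $d\ge2$ dimensions, an It\^o-process over a range of temperatures forces $D^{d-1}/\lambda^d$ to vary by a factor smaller than the volume ratio of a cube to its inscribed ball, and every smaller variation is realized. For uniform $\lambda$, the sharp bound on the contrast of $D$ is $4/\pi$ in two dimensions and $\sqrt{6/\pi}$ in three.
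\end{abstract}

\maketitle

\section{Introduction}

The diffusivity $D(x)$ of a Brownian particle (BP) in an inhomogeneous medium does not by itself fix the overdamped equation of motion. The choice has to come from the underlying physics \cite{vk81}. The candidate that concerns us is the It\^o-process
\begin{equation}
dx=-\beta D(x)\nabla U(x)\,dt+\sqrt{2D(x)}\,dW, \label{ito}
\end{equation}
in a confining potential $U$ at $\beta=1/k_BT$. Its stationary state is the It\^o-distribution $ND(x)^{-1}e^{-\beta U(x)}$. We ask which mechanical systems in Gibbs equilibrium with a bath behave in this way.

A particle of constant mass with coordinate dependent damping does not. It relaxes to the Boltzmann distribution, and its overdamped equation carries the additional drift $\nabla D$ \cite{lau,hottovy,ronceray}. Devauchelle \textit{et al.} observe the It\^o law for bouncing grains with a non-uniform effective temperature, and argue that it cannot describe an inertial system in contact with a thermal bath \cite{devauchelle}.

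The It\^o law is known to arise in models with traps \cite{vk88,sokolov}, and for particles whose speed or clock is prescribed as a function of position \cite{schnitzer,tupper}. Polettini showed that a coordinate dependent metric gives Maxwellian velocities together with a non-uniform density \cite{polettini}. Overdamped limits for coordinate dependent kinetic energies in a Langevin bath have been proved by Birrell and Wehr \cite{birrell} and by Blassel \cite{blassel}. Ayala \textit{et al.} studied which conventions are reversible with respect to a given Gibbs measure \cite{ayala}.

The starting point of this paper is a proposal of Bhattacharyay \cite{ab22}. There the local diffusivity is measured as $D_i(x)=l^2/2\delta t_i(x)$, where $\delta t_i$ is the time needed to move a distance $l$ that is the same everywhere. The Maxwellian is cut off at the velocity $u=2D_i/l$, a Gaussian law is assumed for $u$, and a term $F[D]$ is added to the Hamiltonian. The outcome, in one dimension and for vanishing mass, is $P(x)=N\langle 1/D(x)\rangle e^{-\beta U(x)}$. In this construction the cut-off and the dynamics are postulated, and $F$ depends on the temperature. The average of $1/u$ over a Gaussian is also not absolutely convergent. A later paper attributes the factor $1/D$ to a density of states obtained by rescaling space and time \cite{ab23}.

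In the present paper we keep the measurement protocol and the idea of a uniform length, and dispense with the rest. The particle has a temperature independent Hamiltonian with a general convex kinetic energy, and it collides with the bath after a mean free path $\lambda(x)$. In one dimension we prove the formula of Ref.~\cite{ab22} for uniform $\lambda$, at any mass and any $l$, with $U$ evaluated within a distance $l$ of $x$. We then derive the overdamped dynamics in every dimension and find which pairs $(D,\lambda)$ can belong to an It\^o-process. The answer is governed by
\begin{equation}
\Phi(x)=\frac{D(x)^{d-1}}{\lambda(x)^d},\qquad \kappa_d=\frac{2^d}{\omega_d}, \label{Phi}
\end{equation}
where $\omega_d$ is the volume of the unit ball. An It\^o-process over a range of temperatures requires that $\Phi$ vary by at most the factor $\kappa_d$, and this constant is optimal. Since $\kappa_1=1$, the condition in one dimension is that $\lambda$ be uniform, with $D$ arbitrary. To our knowledge, neither the finite resolution formula nor this classification has been obtained before.

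The role of the dimension has a simple origin. On a line, velocity and density of states cancel in the equilibrium flux, as in the formulas of Eyring \cite{eyring} and Landauer \cite{landauer}. The flux therefore knows nothing about the kinetic energy. In higher dimensions the flux is set by the area of the energy surfaces in momentum space, a fact familiar from the theory of metals \cite{ziman}, while the density is set by the volume they enclose. An It\^o-process fixes the area, and isoperimetric inequalities then restrict the volume from both sides.

\section{The Hamiltonian and the distribution}

We consider
\begin{equation}
H=K(x,p)+U(x),\qquad x,p\in\mathbb R^d,
\end{equation}
with velocity $v=\nabla_pK$ and direction of motion $n=v/|v|$. The potential is smooth and tends to $+\infty$ at infinity, and $e^{-\beta U}$ is integrable at the temperatures considered. Define
\begin{equation}
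B_E(x)=\{p:K(x,p)\le E\},\qquad Z(x)=\int e^{-\beta K}dp,\qquad \Sigma(x)=\int nn^{\mathsf T}|v|\,e^{-\beta K}dp .
\end{equation}
The kinetic energy does not depend on $T$. We call it \emph{admissible} if it meets four demands.

(K1) $K$ has locally Lipschitz first derivatives and is even and convex in $p$.

(K2) $K(x,0)=0$, and $K>0$ for $p\ne0$. A particle at rest thus feels only $-\nabla U$, and no potential is hidden in $K$.

(K3) For some $E_0>0$, all the bodies $B_{E_0}(x)$ lie between two fixed balls centred at the origin.

(K4) $Z$ and $\Sigma$ are smooth in $x$.

Let $V(x,E)$ and $A(x,E)$ be the volume and the surface area of $B_E(x)$. The vector $n$ is the outer normal of this body, so the coarea formula gives
\begin{equation}
Z=\beta\int_0^\infty e^{-\beta E}V\,dE,\qquad \Sigma=\int_0^\infty e^{-\beta E}M\,dE,\qquad M(x,E)=\int_{\partial B_E(x)}nn^{\mathsf T}dA,\qquad \tr M=A. \label{coarea}
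\end{equation}
By convexity and (K3), the diameter of $B_E(x)$ grows at most linearly in $E$, uniformly in $x$. Hence $Z$, $1/Z$ and $\Sigma$ are bounded. The matrix $\Sigma$ is positive definite. In one dimension $M=2$, so that $\Sigma=2k_BT$ for every $K$.

Between collisions the particle obeys Hamilton's equations. Collisions occur at the rate $|v|/\lambda(x)$, where $\lambda$ is smooth, independent of $T$, and bounded between positive constants. A collision replaces $p$ by a momentum drawn from a kernel $Q_x(p,dp')$. Let $\pi_x(dp)=|v|e^{-\beta K}dp/\tr\Sigma$ be the flux weighted equilibrium law. We allow any kernel with the following properties.

(B1) $Q_x$ satisfies detailed balance with respect to $\pi_x$.

(B2) $Q_x$ is unchanged when either $p$ or $p'$ is reversed.

(B3) $Q_x(p,\cdot)\ge\gamma\pi_x$ for some fixed $\gamma>0$.

Thus a collision erases the sense of motion and thermalizes the particle with probability at least $\gamma$. The other collisions may, for instance, be elastic. The generator is
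\begin{equation}
\mathcal L=\mathcal A-\frac{|v|}{\lambda}(1-Q),\qquad \mathcal A=v\cdot\nabla_x-\nabla_xH\cdot\nabla_p .
\end{equation}

The Gibbs measure $d\mu=\mathcal Z^{-1}e^{-\beta H}dx\,dp$ is preserved by the flow and is in detailed balance with the collisions. Its mean collision rate is finite. It is therefore stationary, and collisions do not accumulate. Integration by parts in $p$ gives exact local equipartition, $\langle p_iv_j\rangle=k_BT\delta_{ij}$ at every $x$. The distribution of position is
\begin{equation}
P(x)=\mathcal Z^{-1}Z(x)e^{-\beta U(x)} . \label{P}
\end{equation}

Let us now take $d=1$ and measure the diffusivity in the stationary state, following Ref.~\cite{ab22}. A measurement at $x$ begins when the particle first reaches $x$ after a visit to $x\pm l$. It ends a time $\delta t_i(x)$ later, when the particle next reaches $x\pm l$, and it returns $D_i(x)=l^2/2\delta t_i(x)$. We write $\langle 1/D(x)\rangle$ for the mean of $1/D_i(x)$ over measurements, and $lP_l(x)$ for the probability that a measurement at $x$ is in progress at a given instant.

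On a grid of spacing $l$, exactly one measurement is in progress at any time. Hence $P_l$ is a probability density. It is the law of the last visited point of a randomly placed grid, and that point is within $l$ of the particle.

We will show the following. \emph{For every admissible $K$, every bath, every $l>0$ and every $x$, there is a point $x'$ with $|x'-x|\le l$ such that}
\begin{equation}
P_l(x)=N(x)\left\langle\frac1{D(x)}\right\rangle e^{-\beta U(x')},\qquad
N(x)=\frac{k_BT\,l}{\mathcal Z}\left(\frac1{2+\Lambda_+}+\frac1{2+\Lambda_-}\right),\qquad
\Lambda_\pm=\left|\int_x^{x\pm l}\frac{dy}{\lambda(y)}\right| . \label{main1}
\end{equation}
\emph{In particular, $N$ is a constant when $\lambda$ is uniform.} No limit is taken, and nothing is assumed about the law of the $D_i$.

First note that every measurement ends. By (B3), each collision in a bounded interval has a probability, bounded away from zero, of being followed by a free flight out of the interval. A particle can stop colliding inside the interval only by approaching a rest point. Its energy must then be a critical value of $U$. These values form a null set by Sard's theorem, and we ignore them.

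If $\nu(x)$ is the mean number of measurements per unit time, stationarity gives
\begin{equation}
lP_l(x)=\nu(x)\langle\delta t(x)\rangle=\nu(x)\,\frac{l^2}{2}\left\langle\frac1{D(x)}\right\rangle . \label{little}
\end{equation}
This is the usual relation between occupation, rate and lifetime in milestoning \cite{milestoning}. The work lies in finding $\nu$.

Put $a=x$ and $b=x+l$. Label the states by the position $y$, the total energy $E>U(y)$ and the sense $\pm$ of the motion. Since $|v|\,|dp|=dE$, the particle crosses $y$ in a given sense with energy in $dE$ at the rate $e^{-\beta E}dE/\mathcal Z$, whatever $K$ is. Accordingly we write
\[
\fl{g}_y=\int_{U(y)}^\infty g(y,E)\,\beta e^{-\beta E}dE .
\]
Let $q_\pm(y,E)$ be the probability of reaching $b$ before $a$. Each measurement that ends at $b$ contains exactly one last crossing of $a$. Such measurements therefore occur at the rate $k_BT\,G/\mathcal Z$, where $G=\fl{q_+}_a$.

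Conditioning on the first collision gives $\mathcal Lq=0$, that is,
\begin{equation}
\pm\,\partial_yq_\pm=\frac{q_\pm-Q\bar q}{\lambda},\qquad \bar q=\frac{q_++q_-}2,\qquad q_+(b,E)=1,\qquad q_-(a,E)=0 . \label{committor}
\end{equation}
Here we used (B2). At turning points $q_+=q_-$. Set $j=q_+-q_-$. Both $j$ and $q_+^2-q_-^2$ vanish at turning points, so the moving lower limit contributes nothing when their brackets are differentiated. Equation (\ref{committor}) and (B1) give
\begin{equation}
\frac{d}{dy}\fl{j}_y=0,\qquad
\frac{d}{dy}\fl{q_+^2-q_-^2}_y=\frac{\fl{j^2}_y+4\fl{\bar q\,(\bar q-Q\bar q)}_y}{\lambda}\ge\frac{\fl{j^2}_y}{\lambda}.
\end{equation}
The inequality holds because $Q$ is a contraction in $L^2(\pi_y)$. The first relation says that $\fl{j}_y=G$ for all $y$. Now integrate the second. The quantity $q_+^2-q_-^2$ equals $j^2$ at $a$ and $2j-j^2$ at $b$, so
\begin{equation}
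2G\ \ge\ \fl{j^2}_a+\fl{j^2}_b+\int_a^b\fl{j^2}_y\,\frac{dy}{\lambda}. \label{energy}
\end{equation}

This inequality bounds $G$ from both sides. Let $U_{\min}$ and $U_{\max}$ be the extremes of $U$ on $[a,b]$. The Cauchy--Schwarz inequality gives $\fl{j^2}_y\ge G^2e^{\beta U(y)}$, and hence $2G\ge G^2e^{\beta U_{\min}}(2+\Lambda_+)$.

For the other side take $E>U_{\max}$, so that there is no turning point. Integrating $\partial_y(q_++q_-)=j/\lambda$ gives $2=j(a)+j(b)+\int_a^b j\,dy/\lambda$. By Cauchy--Schwarz,
\[
4\le(2+\Lambda_+)\left[j(a)^2+j(b)^2+\int_a^bj^2\,\frac{dy}\lambda\right].
\]
We integrate this against $\beta e^{-\beta E}$ over $E>U_{\max}$ and use (\ref{energy}). Together, the two bounds read
\begin{equation}
\frac{2e^{-\beta U_{\max}}}{2+\Lambda_+}\le G\le\frac{2e^{-\beta U_{\min}}}{2+\Lambda_+}. \label{G}
\end{equation}
The same holds, with $\Lambda_-$, for the measurements that end at $x-l$. Adding the two rates, inserting the sum in (\ref{little}) and applying the intermediate value theorem proves (\ref{main1}).

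\section{The overdamped dynamics}

We return to general $d$. The overdamped limit is $K(x,p)\to K(x,p/\epsilon)$ and $\lambda\to\epsilon\lambda$ with $\epsilon\to0$. For a Newtonian particle this is $m\to\epsilon^2m$. In the rescaled momentum the generator is $\mathcal L_\epsilon=\epsilon^{-1}\mathcal A-\epsilon^{-2}|v|\lambda^{-1}(1-Q)$.

\emph{For any initial law with a density, the finite dimensional distributions of the position converge to those of}
\begin{equation}
dx=\left[-\beta\,\mathsf D\nabla U+\frac{\nabla\cdot(\lambda\Sigma)}{Z}\right]dt+\sqrt{2\mathsf D}\,dW,\qquad \mathsf D=\frac{\lambda\Sigma}{Z}, \label{limit}
\end{equation}
\emph{read in the It\^o sense.} The proof is a version of the moment method of kinetic theory \cite{poupaud}. We give it in full because the collision rate vanishes at $v=0$ and the kinetic energy depends on position.

Introduce the scalar products and the form
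\[
(f,g)_0=\int fg\,d\mu,\qquad (f,g)_1=\int fg\,\frac{|v|}\lambda\,d\mu,\qquad
\mathcal E(f,g)=\int\nabla f\cdot\mathsf D\nabla g\,P\,dx=(\lambda n\cdot\nabla f,\lambda n\cdot\nabla g)_1 ,
\]
the last for functions of $x$ alone. The generator $\mathcal L_0$ of (\ref{limit}) is the operator of $\mathcal E$ in $L^2(P)$. Since $\mathsf D$ is bounded, cutting off and mollifying shows that smooth compactly supported functions are dense among those of finite energy.

Fix $s>0$ and a bounded $f(x)$, and let $g_\epsilon=(s-\mathcal L_\epsilon)^{-1}f$, which is bounded by $\sup|f|/s$. Write $\bar g_\epsilon(x)$ for its $\pi_x$-average and $w_\epsilon=(g_\epsilon-\bar g_\epsilon)/\epsilon$. Conditioning on the first collision shows that $g_\epsilon$ is absolutely continuous along Hamiltonian orbits and satisfies
\begin{equation}
sg_\epsilon-\epsilon^{-1}\mathcal Ag_\epsilon+\epsilon^{-1}\frac{|v|}{\lambda}(1-Q)w_\epsilon=f . \label{resolvent}
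\end{equation}
In particular $\mathcal Ag_\epsilon$ is $\mu$-integrable. As the flow preserves $\mu$, we may integrate $\mathcal A$ by parts. Multiplying (\ref{resolvent}) by $g_\epsilon$ gives
\begin{equation}
s(g_\epsilon,g_\epsilon)_0+(w_\epsilon,(1-Q)w_\epsilon)_1=(f,g_\epsilon)_0 . \label{balance}
\end{equation}
By (B1) and (B3), $1-Q\ge\gamma$ on functions of zero $\pi_x$-average, so $(w_\epsilon,w_\epsilon)_1$ is bounded. Along a subsequence, $g_\epsilon\to g_0$ and $w_\epsilon\to w$ weakly in their respective spaces. Because $g_\epsilon-\bar g_\epsilon=\epsilon w_\epsilon$ and $|v|>0$ for $p\neq0$, the limit $g_0$ depends on $x$ only.

Next multiply (\ref{resolvent}) by $\epsilon\psi$, with $\psi(x,p)$ Lipschitz and compactly supported. In the limit,
\begin{equation}
\int g_0\,\nabla\cdot\left(\int v\,\psi\,e^{-\beta H}dp\right)dx=-\mathcal Z\,((1-Q)w,\psi)_1 . \label{test}
\end{equation}
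Choose $\psi=e^{\beta H}\chi(p)\,v\cdot\eta(x)$, where $\chi\ge0$ is a cut-off equal to one near $p=0$ and $\eta$ is a vector field. The inner integral is then $\eta$ multiplied by the invertible, locally Lipschitz matrix $\int\chi\,vv^{\mathsf T}dp$. The right side is bounded locally by a multiple of the $L^2$ norm of $\eta$. Hence $\nabla g_0$ is locally square integrable, and (\ref{test}) says that $(1-Q)w=\lambda n\cdot\nabla g_0$.

This function is odd in $p$, so $Q$ annihilates it by (B2). Since $1-Q$ is injective on functions of zero average, we get $w=\lambda n\cdot\nabla g_0$. In particular $\mathcal E(g_0,g_0)=(w,w)_1$ is finite.

Finally multiply (\ref{resolvent}) by a smooth compactly supported $\phi(x)$. The collision term drops out, and the transport term equals $(w_\epsilon,\lambda n\cdot\nabla\phi)_1$. In the limit
\[
s(g_0,\phi)_0+\mathcal E(g_0,\phi)=(f,\phi)_0 ,
\]
so $g_0=(s-\mathcal L_0)^{-1}f$ for every subsequence. Taking $\phi\to g_0$ shows that (\ref{balance}) also holds for the pair $(g_0,w)$. Both terms on its left are weakly lower semicontinuous, so each of them converges. Thus $g_\epsilon\to g_0$ strongly in $L^2(\mu)$.

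By the Trotter--Kurtz theorem \cite{ek}, strong convergence of the resolvents of contraction semigroups implies $e^{t\mathcal L_\epsilon}f\to e^{t\mathcal L_0}f$ in $L^2(\mu)$. The Markov property extends this to products of bounded functions of the position at several times, which proves the claim.

Comparing (\ref{limit}) with (\ref{ito}), we see that \emph{the limit is an It\^o-process with scalar diffusivity if and only if}
\begin{equation}
\lambda(x)\Sigma(x)=c\,\mathbf 1\quad\text{with $c$ independent of $x$, and then}\quad D(x)=\frac{c}{Z(x)} . \label{criterion}
\end{equation}
When this holds, the Gibbs marginal (\ref{P}) is the It\^o-distribution exactly, before any limit is taken.

In one dimension $\Sigma=2k_BT$. The criterion therefore holds for every admissible $K$ when $\lambda$ is uniform, and for none when it is not. For uniform $\lambda$ the diffusivity $D=2k_BT\lambda/Z$ is also the one that is measured. Indeed, $P_l\to P$ weakly as $l\to0$. If also $\lambda/l\to0$, equation (\ref{main1}) shows that $\lambda\langle1/D(x)\rangle$ tends weakly to $Z(x)/2k_BT=\lambda/D(x)$.

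Two examples with uniform $\lambda$ are instructive. For $K=p^2/2m(x)$ the velocities are Maxwellian at every point, and
\begin{equation}
D(x)=\lambda\sqrt{\frac{2k_BT}{\pi m(x)}} . \label{newton}
\end{equation}
Any smooth profile bounded between positive constants is obtained in this way. For $K=\sqrt{m^2u(x)^4+u(x)^2p^2}-mu(x)^2$ the rest mass is constant and the speed stays below $u(x)$. Here
\begin{equation}
D(x)=\frac{\lambda u(x)}{\zeta e^{\zeta}\mathsf K_1(\zeta)},\qquad \zeta=\beta mu(x)^2,
\end{equation}
with $\mathsf K_1$ the modified Bessel function. As $m\to0$ this gives $u(x)=D(x)/\lambda$. That is the velocity cut-off postulated in Ref.~\cite{ab22}, with $2\lambda$ in the place of $l$. It now follows from a Hamiltonian.

\section{The attainable diffusivities}

We can now state the classification, with $\Phi$ and $\kappa_d$ as in (\ref{Phi}).

\emph{(i) Suppose that an admissible $K$ yields an It\^o-process with scalar diffusivity at all temperatures in an open interval. Then at each of them}
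\begin{equation}
\frac{\Phi(x)}{\Phi(y)}\le\kappa_d\qquad\text{for all }x,y, \label{sharp}
\end{equation}
\emph{and the inequality is strict for $d\ge2$.}

\emph{(ii) Conversely, let $D$ and $\lambda$ be smooth and bounded between positive constants, and fix $T_0$. Suppose that $d=1$ and $\lambda$ is uniform, or that $d\ge2$ and $\sup\Phi/\inf\Phi<\kappa_d$. Then a single admissible $K$ yields, at every temperature and for every bath, the It\^o-process with diffusivity $\sqrt{T/T_0}\,D(x)$.}

\emph{(iii) If $d\ge2$ and the It\^o-process is demanded at one temperature only, then still}
\begin{equation}
\frac{\Phi(x)}{\Phi(y)}\le\frac{2d^d}{d!}\,\kappa_d\qquad\text{for all }x,y. \label{oneT}
\end{equation}

The case $d=1$ follows from (\ref{criterion}) and (\ref{newton}), so let $d\ge2$.

The geometric tool is the inequality behind Ball's reverse isoperimetric theorem \cite{ball91}. Its use with isotropic surface measures is standard \cite{petty,gp}. Let $\sigma$ be a finite measure on the unit sphere, of total mass $|\sigma|$, with $\int nn^{\mathsf T}d\sigma=|\sigma|\mathbf 1/d$. Let $B$ be a centrally symmetric convex body with a $C^1$ boundary and support function $h_B(n)=\max_{p\in B}p\cdot n$. Then
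\begin{equation}
|B|^{1/d}<\frac{2}{|\sigma|}\int h_B\,d\sigma . \label{ball}
\end{equation}
To see this, use Carath\'eodory's theorem to find finitely many unit vectors $n_i$ and weights $c_i>0$ with
\[
\sum c_in_in_i^{\mathsf T}=\mathbf 1,\qquad \sum c_i=d,\qquad \frac1d\sum c_ih_B(n_i)=\frac1{|\sigma|}\int h_B\,d\sigma .
\]
For such vectors and weights, the Brascamp--Lieb inequality in Ball's form \cite{ball89} states that $\int\prod f_i(p\cdot n_i)^{c_i}dp\le\prod(\int f_i)^{c_i}$ for all integrable $f_i\ge0$. The polytope $\{p:|p\cdot n_i|\le h_B(n_i)\text{ for all }i\}$ therefore has volume at most $\prod(2h_B(n_i))^{c_i}$. It contains $B$ strictly, because $B$ has no corners. The inequality between geometric and arithmetic means now gives (\ref{ball}).

To prove (i), fix $x$ and $y$. By (\ref{coarea}) and (\ref{criterion}), the Laplace transforms in $E$ of $\lambda(x)M(x,E)$ and $\lambda(y)M(y,E)$ equal the same multiple of $\mathbf 1$ on an interval of $\beta$. Uniqueness of the Laplace transform gives
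\begin{equation}
\lambda(x)M(x,E)=\lambda(y)M(y,E)=\frac{\alpha(E)}{d}\,\mathbf 1
\end{equation}
for almost every $E$, with some $\alpha(E)>0$. Thus $\lambda A=\alpha(E)$ at both points. We may also apply (\ref{ball}) to $B_E$ with $\sigma$ its own surface measure, for which $|\sigma|=A$ and $\int h_{B_E}d\sigma=d\,V$. Combined with the ordinary isoperimetric inequality, this gives
\begin{equation}
d^d\omega_d\le\frac{A^d}{V^{d-1}}<(2d)^d . \label{iso}
\end{equation}
The two ends are the values for a ball and a cube, and their ratio is $\kappa_d$. It follows that
\[
\lambda(y)^{\frac d{d-1}}V(y,E)<\kappa_d^{\frac1{d-1}}\,\lambda(x)^{\frac d{d-1}}V(x,E).
\]
Integration against $\beta e^{-\beta E}$ replaces $V$ by $Z=c/D$ and proves (\ref{sharp}).

To prove (ii), we take $K$ homogeneous of degree two, with $B_E(x)=\sqrt{2E}\,C(x)$ for a convex body $C(x)$ that has the symmetries of the cube. These symmetries make $\Sigma$ a multiple of $\mathbf 1$. By (\ref{coarea}), $\Sigma$ is proportional to the area $|\partial C(x)|$, and
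\begin{equation}
\mathsf D=b_d\sqrt{k_BT}\,\frac{\lambda|\partial C|}{|C|}\,\mathbf 1,\qquad b_d=\frac{\Gamma(\frac{d+1}2)}{\sqrt2\,d\,\Gamma(1+\frac d2)} .
\end{equation}
With $b=b_d\sqrt{k_BT_0}$, it is therefore enough to arrange, for some constant $\alpha>0$, that
\begin{equation}
|\partial C(x)|=\frac{\alpha}{\lambda(x)},\qquad \frac{|\partial C(x)|^d}{|C(x)|^{d-1}}=\frac{\alpha\,\Phi(x)}{b^{d-1}} . \label{design}
\end{equation}
By the hypothesis on $\Phi$, we can choose $\alpha$ so that the last expression stays in a compact subinterval of $(d^d\omega_d,(2d)^d)$.

We use rounded cubes. Let $C_\tau$ be the set of points within distance $\tau>0$ of $[-1,1]^d$. Its volume is
\[
\mathcal V(\tau)=\sum_{k=0}^d\binom dk z_k\tau^k,\qquad z_k=2^{d-k}\omega_k ,
\]
and its area is $\mathcal V'(\tau)$. The quotient $J=\mathcal V'^{\,d}/\mathcal V^{d-1}$ tends to $(2d)^d$ as $\tau\to0$ and to $d^d\omega_d$ as $\tau\to\infty$. We check that $J'<0$.

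The sequence $z_k$, $k\ge0$, is strictly log-concave, because $\omega_k=\pi^{k/2}/\Gamma(1+k/2)$. The map $z_k\mapsto z_k+\tau z_{k+1}$ preserves this property, since it turns $z_k^2-z_{k-1}z_{k+1}$ into
\[
(z_k^2-z_{k-1}z_{k+1})+\tau(z_kz_{k+1}-z_{k-1}z_{k+2})+\tau^2(z_{k+1}^2-z_kz_{k+2})>0 .
\]
Let $y_k$ be the result of applying the map $d-2$ times. Then $\mathcal V=y_0+2\tau y_1+\tau^2y_2$, $\mathcal V'=d(y_1+\tau y_2)$ and $\mathcal V''=d(d-1)y_2$. Hence
\begin{equation}
\frac{J'}{J}=-\frac{d^2(d-1)(y_1^2-y_0y_2)}{\mathcal V\,\mathcal V'}<0 .
\end{equation}

The second equation of (\ref{design}) thus defines a smooth function $\tau(x)$. The first then defines a smooth scale $\xi(x)$, with $C(x)=\xi(x)C_{\tau(x)}$. Both functions stay in compact subsets of $(0,\infty)$. The Hamiltonian is explicit:
\begin{equation}
H=\frac{\varrho(x,p)^2}{2\xi(x)^2}+U(x),\qquad \sum_{i=1}^d\big(|p_i|-\varrho\big)_+^2=\tau(x)^2\varrho^2 , \label{explicit}
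\end{equation}
where the second equation determines $\varrho\ge0$, the norm whose unit ball is $C_{\tau(x)}$. For $\varrho>0$, both sides of that equation have locally Lipschitz first derivatives, and their difference has a strictly negative derivative in $\varrho$. By the implicit function theorem, $\varrho$ has the same regularity for $p\ne0$. By homogeneity, $\varrho^2$ has it everywhere. This gives (K1). The demands (K2)--(K4) are immediate, so (ii) is proved.

For (iii) we set $k_BT=1$, fix $x$, and write $S=\tr\Sigma$. Criterion (\ref{criterion}) gives $S^d/Z^{d-1}=d^dc\,\Phi$. It is therefore enough to show that
\begin{equation}
d!\,\omega_d\le\frac{S^d}{Z^{d-1}}\le2(2d)^d \label{functional}
\end{equation}
whenever $\Sigma$ is a multiple of $\mathbf 1$. A related reverse Sobolev inequality, for log-concave functions in John's position, is proved in Ref.~\cite{alonso}.

For the upper bound, the individual energy surfaces need no longer be isotropic. However, the distribution $\sigma$ of $n$ under $|v|e^{-K}dp$ is isotropic, and has mass $S$. If $p'\in B_E$, convexity gives $v(p)\cdot p'\le v(p)\cdot p+E-K(p)$. Maximizing over $p'$, integrating against $e^{-K}$ and using equipartition, we find
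\[
\int h_{B_E}\,d\sigma\le Z\,(d+E-\bar K),
\]
where $\bar K$ is the mean kinetic energy at $x$. Put $L=2dZ/S$. Then (\ref{ball}) gives
\[
V(E)\le L^d\left(1+\frac{E-\bar K}{d}\right)^d\le L^de^{E-\bar K}.
\]
The probability density $e^{-E}V(E)/Z$ on $E>0$ is thus bounded by $L^de^{-\bar K}/Z$. Its mean is $1+\bar K$, by an integration by parts. A density on the half-line that is bounded by $h$ has mean at least $1/2h$. Hence $Z\le2L^d(1+\bar K)e^{-\bar K}\le2L^d$, which is the upper bound in (\ref{functional}).

The lower bound uses an inequality of Berwald's type \cite{berwald}, whose proof is short. The function $r(E)=V(E)^{1/d}$ is increasing, vanishes at zero, and is concave by the Brunn--Minkowski inequality. Choose $\theta$ so that $r^{d-1}$ and $(\theta E)^{d-1}$ have the same integral against $e^{-E}$, namely $(d-1)!\,\theta^{d-1}$. Since $r(E)/E$ does not increase, there is an $E_*>0$ such that $r(E)$ lies between $\theta E$ and $\theta E_*$ for every $E$. Consequently
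\[
r^d-(\theta E)^d\le\frac{d}{d-1}\,\theta E_*\left[r^{d-1}-(\theta E)^{d-1}\right].
\]
Integration against $e^{-E}$ gives $Z\le d!\,\theta^d$. The isoperimetric inequality on each energy surface gives $S\ge d\,\omega_d^{1/d}(d-1)!\,\theta^{d-1}$. Eliminating $\theta$ proves the lower bound in (\ref{functional}), and with it (\ref{oneT}).

\section{Discussion}

In one dimension the It\^o-distribution needs no diffusivity dependent potential, no imposed cut-off and no assumption about the fluctuations of the measured diffusivity. It follows from the Gibbs measure once the mean free path is uniform. The factor $1/D(x)$ is the thermal momentum volume $Z(x)$, which gives a mechanical meaning to the density of states proposed in Ref.~\cite{ab23}. The agreement requires no tuning, since it holds for every admissible kinetic energy at once. A non-uniform $\lambda$ can be made uniform by the canonical change of variable $x\to\int dx/\lambda$. Every one-dimensional system of our class therefore has an It\^o-process as its overdamped limit, when position is measured in mean free paths.

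This universality is special to one dimension. With a uniform mean free path, a Newtonian particle of mass $m(x)$ has $Z\propto m^{d/2}$ and $D\propto m^{-1/2}$, so its distribution is proportional to $D^{-d}e^{-\beta U}$. Reshaping the energy surfaces restores the It\^o-process over a range of temperatures only up to a contrast $D_{\max}/D_{\min}$ of $4/\pi\approx1.27$ in two dimensions and $\sqrt{6/\pi}\approx1.38$ in three. These thresholds are sharp. Even at a single temperature, the contrast cannot exceed $16/\pi\approx5.09$ and $\sqrt{54/\pi}\approx4.15$ respectively. We do not claim that these last two constants are optimal. Larger contrasts require a mean free path that follows $D^{1-1/d}$ to within a bounded factor.

The thresholds belong to convex kinetic energies and to the baths (B1)--(B3), whose mean free path does not depend on speed. Other baths give other relations. With a uniform relaxation rate, as in Ref.~\cite{polettini}, a Newtonian particle has $D\propto1/m$ and $Z\propto D^{-d/2}$, which is of the It\^o form in two dimensions.

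There is no conflict with the standard theory \cite{lau,hottovy}. For the It\^o-processes found here, the potential of mean force is $U+k_BT\ln D$ up to a constant, and the distribution is Boltzmann's in that free energy. If the kinetic energy does not depend on position, $Z$ is constant and (\ref{P}) is the Boltzmann distribution in $U$ itself. Our results thus lend no support to the It\^o-distribution for a colloid of fixed mass whose damping varies near a wall. They do show that inertia and a bath at uniform temperature are compatible with an It\^o-process, and they give its exact range within this class of systems.

\end{document}
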